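# A short proof of the Borel–Ritt theorem for sequences of rapid growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiménez-Garrido, Lastra and Sanz constructed extension operators for the ultraholomorphic classes defined by $M_p=p^{\tau p^\sigma}$, $1<\sigma<2$. We prove their theorem in about a page, using only Euler's integral and an elementary inequality for increasing sequences. The idea is to keep the classical kernel $e^{-t}$ and to truncate the integral at a different point for each term of the series. The proof covers every $\sigma>1$. With a change of exponent, it also applies to every weight sequence, in all sectors of opening below $\pi$ times Thilliez's index, without assuming derivation closedness.

## 1. The theorem and earlier proofs

For $\delta>0$, let $S_\delta=\{z:|\arg z|<\delta\pi/2\}$, an unbounded sector of the Riemann surface of the logarithm. Thus $S_2=\mathbb C\setminus(-\infty,0]$. Given a positive sequence $M=(M_p)_{p\ge0}$, a number $A>0$ and a formal series $\hat f=\sum_{p\ge0}c_pz^p$, put

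$$|\hat f|_A=\sup_{p\ge0}\frac{|c_p|}{A^pM_p}.$$

A holomorphic function $f$ on $S_\delta$ has $\hat f$ as its *uniform $M$-asymptotic expansion* if, for some $B>0$,

$$\|f\|_{B,\delta}:=\sup_{n\ge0,\ z\in S_\delta}\frac{\big|f(z)-\sum_{p<n}c_pz^p\big|}{B^nM_n|z|^n}<\infty .$$

We say that $M$ has *extension operators on $S_\delta$ with factor $d$* if, for every $A>0$, there is a linear map $\hat f\mapsto f$ on $\{|\hat f|_A<\infty\}$ such that $f$ has the expansion $\hat f$ and $\|f\|_{dA,\delta}\le \mathrm{const}\cdot|\hat f|_A$. These maps are continuous linear right inverses of the asymptotic Borel map $f\mapsto\hat f$.

The main result of Jiménez-Garrido, Lastra and Sanz concerns the sequences of Pilipović, Teofanov and Tomić,

$$M_0=1,\qquad M_p=p^{\tau p^\sigma}\quad(p\ge1).\tag{1}$$

**Theorem A** ([JLS, Theorems 5.1 and 5.2]). *Let $M$ be given by (1), with $\tau>0$ and $1<\sigma<2$.*

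1. *If $|\hat f|_A<\infty$ for some $A>0$, there is a holomorphic function on $\mathbb C\setminus(-\infty,0]$ that has $\hat f$ as its uniform $M$-asymptotic expansion in every unbounded proper subsector.*
2. *For each $\delta\in(0,2)$, the sequence $M$ has extension operators on $S_\delta$ with some factor $d\ge1$, given by an explicit integral formula.*

### Earlier work

The Gevrey case is the classical theorem of Malgrange and Ramis, proved with a truncated Laplace transform (see [B]). Schmets and Valdivia [SV] obtained extension maps for rapidly growing sequences. Thilliez [T] treated strongly regular sequences for $\delta<\gamma(M)$, where $\gamma(M)$ is the index recalled in Section 3. Lastra, Malek and Sanz [LMS] reproved his theorem using Laplace-like transforms with a kernel adapted to $M$.

I know of three proofs in the setting of Theorem A. Each uses derivation closedness, the condition (dc): $M_{p+1}\le D^{p+1}M_p$.

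- Jiménez-Garrido, Sanz and Schindl [JSS] prove surjectivity for weight sequences with (dc) and $\delta<\gamma(M)$. Their proof is not constructive. It rests on Debrouwere's functional-analytic solution of a Stieltjes moment problem.
- The proof in [JLS] builds a kernel from the Lambert function and estimates it in complex sectors. It also imports sharp bounds for the associated function of (1).
- Jiménez-Garrido, Miguel-Cantero, Sanz and Schindl [JMSS] construct extension operators for all weight sequences with (dc) and $\delta<\gamma(M)$. Their kernel comes from an optimal flat function, obtained from the harmonic extension of the associated function and a condition of Langenbruch. As I recall, (dc) was later relaxed within this scheme to a weaker upper growth restriction, called "shifted moments" (see [MC]).

The constructive proofs have three stages. They build a kernel adapted to $M$, show that its moments are equivalent to $M$, and estimate a truncated Laplace-like transform.

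### What is new

The proof below needs no adapted kernel, so the first two stages disappear. The third becomes a single inequality summed over a geometric series. The operator differs from the one in [JLS] and has all the mapping properties asserted there.

**Theorem 1.** *Let $M$ be given by (1), with $\tau>0$ and $\sigma>1$. There are positive numbers $C,\ell_0,\ell_1,\dots$, depending only on $\tau$ and $\sigma$, with the following property. If $A>0$ and $|\hat f|_A<\infty$, then the series*

$$f(z)=\sum_{p=0}^\infty\frac{c_pz^p}{(2p)!}\int_0^{1/\sqrt{2A\ell_pz}}t^{2p}e^{-t}\,dt\tag{2}$$

*defines a holomorphic function on $\mathbb C\setminus(-\infty,0]$. For every $z$ in this domain and every $n\ge0$,*

$$\Big|f(z)-\sum_{p<n}c_pz^p\Big|\le 2C\,|\hat f|_A\,\frac{(2A)^nM_n|z|^n}{\cos^{2n+1}\big(\tfrac12\arg z\big)}.\tag{3}$$

The square root is the principal one, and the $\ell_p$ are given explicitly in Step 1 below.

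Theorem 1 contains both parts of Theorem A. Indeed, $f$ is linear in $\hat f$ and does not depend on $\delta$, and every proper subsector of the slit plane lies in some $S_\delta$ with $\delta<2$. For such $\delta$, (3) gives

$$\|f\|_{dA,\delta}\le\frac{2C}{\cos(\delta\pi/4)}\,|\hat f|_A,\qquad d=\frac{2}{\cos^2(\delta\pi/4)} .$$

Section 3 gives two by-products, which are not needed for Theorem A. For the sequences (1), any factor $d>1$ is attainable on any $S_\delta$. For general weight sequences, the extension theorem of [JMSS] holds without (dc) or any substitute for it. I have not seen these two statements, or formula (2), in the literature. I do not claim mere surjectivity for the sequences (1) as new; compare [SV, JSS].

The ingredients are classical. Damping each term of the series by its own holomorphic factor is Ritt's idea [R]. If all the $\ell_p$ were equal, (2) would be the usual truncated Laplace transform for Gevrey order 2. Localizing the $p$-th term at a scale set by the $p$-th quotient of the sequence is familiar from the real-variable Borel problem, as in [P].

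## 2. Proof of Theorem 1

Write $L_p=M_p/(2p)!$. The symbol $\mathbf 1_{q<r}$ is $1$ if $q<r$ and $0$ otherwise.

### Step 1. The truncation points

*There are positive numbers $\ell_p$ and $C$ such that*

$$L_p\,\ell_p^{\,n-p}\le C L_n\qquad\text{for all } n,p\ge0.\tag{4}$$

Let $\varphi(x)=\tau x^\sigma\ln x$. For $x\ge1$,

$$\varphi''(x)=\tau x^{\sigma-2}\big(\sigma(\sigma-1)\ln x+2\sigma-1\big)\ge\tau x^{\sigma-2}.$$

For $p\ge2$, the mean value theorem for second differences gives $\xi_p\in(p-1,p+1)$ with

$$\ln\frac{L_{p+1}L_{p-1}}{L_p^2}=\varphi''(\xi_p)-\ln\frac{(2p+2)(2p+1)}{2p(2p-1)}.$$

The last logarithm is $O(1/p)$, whereas $p\,\varphi''(\xi_p)\to\infty$ because $\sigma>1$. Hence $L_{p+1}/L_p$ is nondecreasing from some index $p_0$ on. Set

$$\ell_p=L_{p+1}/L_p\quad(p\ge p_0),\qquad \ell_p=\ell_{p_0}\quad(p<p_0),$$

and let $\Lambda_p=\ell_0\cdots\ell_{p-1}$, with $\Lambda_0=1$.

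The sequence $(\ell_p)$ is nondecreasing. So $\ell_p\cdots\ell_{n-1}\ge\ell_p^{\,n-p}$ if $n>p$, and $\ell_n\cdots\ell_{p-1}\le\ell_p^{\,p-n}$ if $n<p$. Thus $\Lambda_p\ell_p^{\,n-p}\le\Lambda_n$ for all $n,p$. The ratio $L_p/\Lambda_p$ is constant for $p\ge p_0$, so it takes only finitely many values. Therefore (4) holds with $C$ equal to the largest of these values divided by the smallest.

### Step 2. Truncating Euler's integral

*If $q,r\ge0$ and $\operatorname{Re}u>0$, then, with $\kappa=\cos(\arg u)$,*

$$\Big|\int_0^u t^qe^{-t}\,dt-\mathbf 1_{q<r}\,\Gamma(q+1)\Big|\le |u|^{q-r}\,\frac{\Gamma(r+1)}{\kappa^{r+1}}.\tag{5}$$

The integral of $t^qe^{-t}$ over the whole ray from $0$ through $u$ equals $\Gamma(q+1)$. This follows from Cauchy's theorem: an arc of radius $R$ joining the ray to the positive axis contributes $O(R^{q+1}e^{-\kappa R})$, which tends to $0$ as $R\to0$ and as $R\to\infty$.

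The left side of (5) is therefore the modulus of the integral over one part of that ray. It is the part $|t|\le|u|$ if $q\ge r$, and the part $|t|\ge|u|$ if $q<r$. In both cases $|t|^q\le|u|^{q-r}|t|^r$ on that part. Since $|e^{-t}|=e^{-\kappa|t|}$ on the ray, the left side of (5) is at most

$$|u|^{q-r}\int_0^\infty x^re^{-\kappa x}\,dx,$$

which is the right side.

### Step 3. Summation

Let $f_p(z)$ be the $p$-th term of (2). It is holomorphic on $\mathbb C\setminus(-\infty,0]$. Apply (5) with

$$q=2p,\qquad r=2n,\qquad u=(2A\ell_pz)^{-1/2},$$

so that $\kappa=\cos(\frac12\arg z)>0$. Using $|c_p|/(2p)!\le|\hat f|_AA^pL_p$ and then (4), we obtain for all $n,p\ge0$

$$
\begin{aligned}
\big|f_p(z)-\mathbf 1_{p<n}\,c_pz^p\big|
&\le |\hat f|_A\,A^pL_p|z|^p\,(2A\ell_p|z|)^{n-p}\,\frac{(2n)!}{\kappa^{2n+1}}\\
&\le 2^{-p}\,C\,|\hat f|_A\,\frac{(2A)^nM_n|z|^n}{\kappa^{2n+1}} .
\end{aligned}\tag{6}
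$$

For $n=0$ this reads $|f_p(z)|\le2^{-p}C|\hat f|_A/\kappa$. Hence (2) converges locally uniformly and $f$ is holomorphic. Summing (6) over $p\ge0$ gives (3). ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 3. Two by-products

Steps 2 and 3 use nothing about $M$ except (4). The Gevrey order $2$ and the ratio $2$ of the geometric series can both be changed.

**Proposition 2.** *Let $M$ be a positive sequence, and let $s>0$ and $b>1$. Suppose that $L_p=M_p/\Gamma(sp+1)$ satisfies (4) for some positive $\ell_p$ and $C$. Then, for $0<\delta<s$, the sequence $M$ has extension operators on $S_\delta$ with factor*

$$d=\frac{b}{\cos^s\big(\delta\pi/(2s)\big)} .$$

*Proof.* For $z\in S_s$ put

$$f_p(z)=\frac{c_pz^p}{\Gamma(sp+1)}\int_0^{(bA\ell_pz)^{-1/s}}t^{sp}e^{-t}\,dt .$$

The upper limit lies in the right half-plane, so $f_p$ is holomorphic on $S_s$. Apply (5) with $q=sp$ and $r=sn$, and then (4). With $\kappa=\cos\big((\arg z)/s\big)$, this gives

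$$
\begin{aligned}
\big|f_p(z)-\mathbf 1_{p<n}\,c_pz^p\big|
&\le|\hat f|_A\,A^pL_p|z|^p\,(bA\ell_p|z|)^{n-p}\,\frac{\Gamma(sn+1)}{\kappa^{sn+1}}\\
&\le b^{-p}\,C\,|\hat f|_A\,\frac{(bA)^nM_n|z|^n}{\kappa^{sn+1}} .
\end{aligned}
$$

The case $n=0$ shows that $f=\sum_pf_p$ is holomorphic on $S_s$, and $f$ is linear in $\hat f$. Now sum over $p$ and use $\kappa\ge\cos(\delta\pi/(2s))$ on $S_\delta$. ∎

**Corollary 3.** *Let $M$ be given by (1), with $\tau>0$ and $\sigma>1$. For every $\delta>0$ and every $d>1$, the sequence $M$ has extension operators on $S_\delta$ with factor $d$. No factor $d<1$ is possible.*

*Proof.* For a fixed positive integer $s$,

$$\ln\frac{(sp+s)!\,(sp-s)!}{((sp)!)^2}=\sum_{i=0}^{s-1}\ln\Big(1+\frac{s}{sp-i}\Big)=O(1/p).$$

So Step 1 proves (4) for $L_p=M_p/(sp)!$ as well. Choose $b\in(1,d)$. Since $\cos^s(\delta\pi/(2s))\to1$ as $s\to\infty$, Proposition 2 with a large integer $s>\delta$ gives a factor at most $d$.

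For the last assertion, letting $z\to0$ in the definition of the norm gives $|c_n|\le\|f\|_{dA,\delta}\,(dA)^nM_n$ for all $n$. This is impossible if $c_n=A^nM_n$ and $d<1$. ∎

A *weight sequence* is a positive sequence with $M_0=1$ whose quotients $m_p=M_{p+1}/M_p$ are nondecreasing and tend to infinity. Thilliez's index $\gamma(M)$, in the form used in [JLS, JSS, JMSS], is the supremum of those $s>0$ for which there is $a\ge1$ with

$$\frac{m_p}{(p+1)^s}\le a\,\frac{m_q}{(q+1)^s}\qquad\text{whenever } p\le q.\tag{7}$$

**Corollary 4.** *Let $M$ be any weight sequence and let $0<\delta<\gamma(M)$. Then $M$ has extension operators on $S_\delta$ with some factor $d$.*

*Proof.* Choose $s>\delta$ satisfying (7), and put

$$\ell_p=\inf_{q\ge p}\frac{m_q}{(q+1)^s},\qquad\Lambda_p=\ell_0\cdots\ell_{p-1},\qquad N_p=\Gamma(sp+1)\,\Lambda_p .$$

By (7), we have $a^{-1}m_p\le(p+1)^s\ell_p\le m_p$, and so $a^{-p}M_p\le (p!)^s\Lambda_p\le M_p$. Stirling's formula then gives $H\ge1$ with

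$$H^{-p}M_p\le N_p\le H^pM_p\qquad(p\ge0).$$

The sequence $(\ell_p)$ is positive and nondecreasing, so $\Lambda_p\ell_p^{\,n-p}\le\Lambda_n$, as in Step 1. Thus Proposition 2 applies to $N$, with $C=1$ and $b=2$. Since $|c_p|\le|\hat f|_A(HA)^pN_p$, we use it with $HA$ in place of $A$. The bound $N_n\le H^nM_n$ then yields extension operators for $M$ with factor $d=2H^2/\cos^s(\delta\pi/(2s))$. ∎

The threshold $\gamma(M)$ cannot be raised in general: for weight sequences with (dc), surjectivity on $S_\delta$ forces $\delta\le\gamma(M)$ [JSS, Theorem 3.7]. We make no claim about the endpoint $\delta=\gamma(M)$.
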